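\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Sbb}{{\mathbb S}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\lf}{{\mathfrak l}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\uf}{{\mathfrak u}}
\newcommand{\lra}{\longrightarrow}

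\begin{document}

\title{Smooth hypersurfaces with homogeneous complement\\ in varieties with Picard number~1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the smooth projective varieties with Picard number~1 on which an algebraic group acts transitively outside a smooth hypersurface. They are exactly the irreducible Hermitian symmetric spaces of rank at most two. The group need not be reductive, and nothing is assumed about its orbits in the hypersurface. When the hypersurface is not homogeneous, it is one of Pasquier's horospherical two-orbit varieties.
\end{abstract}

\section*{Introduction}

A variety is almost homogeneous if a connected algebraic group acts on it with an open orbit. The complement of this orbit is called the boundary. The known classifications of such varieties usually prescribe the action on the boundary. D.~Akhiezer \cite{Ak83}, and A.~Huckleberry and D.~Snow \cite{HS82}, treated the case where the boundary is a divisor made of closed orbits. B.~Pasquier \cite{Pa07,Pa09} classified the smooth projective horospherical varieties with Picard number~1, and he used Akhiezer's theorem to characterize the non-homogeneous ones by their orbits.

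In this paper we ask only that the boundary be a smooth divisor. The open orbit may a priori have any complexity, and the boundary may contain infinitely many orbits.

\begin{teo}\label{main}
Let $X$ be a smooth complex projective variety with Picard number~1 and dimension $n\geq 2$, and let $D\subset X$ be a smooth hypersurface. The group $\Aut^0(X,D)$ is transitive on $X\setminus D$ if and only if one of the following holds.
\begin{enumerate}
\item $X=\Pbb^n$, and $D$ is a hyperplane or a quadric.
\item $X$ is a quadric $Q^n$, a grassmannian $\Gr(2,m)$, the spinor variety $\Sbb_{10}$ of dimension~$10$ or the Cayley plane $E_6/P_1$, and $D$ is a hyperplane section in the minimal embedding.
\end{enumerate}
\end{teo}

Two cases are absent from Akhiezer's list: $\Gr(2,2m+1)$ with $m\geq2$, and $\Sbb_{10}$. In both, the group is not reductive and $D$ is not homogeneous. The hypersurface $D$ is then the odd symplectic grassmannian of $2$-planes, respectively the horospherical variety $(B_3,\alpha_1,\alpha_3)$ of \cite{Pa07}.

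Pasquier observed that the boundary of a non-homogeneous variety with Picard number~1 is never a homogeneous divisor \cite[Th.~0.2]{Pa09}. Theorem \ref{main} gives the following stronger statement.

\begin{cor}
Let $X$ be a smooth projective almost homogeneous variety with Picard number~1 whose boundary is a divisor. If $X$ is not a Hermitian symmetric space of rank at most two, then the boundary is singular.
\end{cor}

When $X\setminus D\simeq\Cbb^n$, Theorem \ref{main} is the equivariant case of a problem of A.~Van de Ven and T.~Fujita, which has been solved without any group action by C.~Li and Z.~Zhou \cite{LZ24}; see also \cite{Pe24,LP25}. We borrow from T.~Peternell \cite{Pe24} the idea of applying the Libgober--Wood identity to both $X$ and $D$. In our setting it leaves two possible values for the index of $X$. We decide between them by estimating the order of vanishing of a determinant of vector fields. B.~Hassett and Y.~Tschinkel \cite{HT99} used such determinants for vector groups, along the boundary divisor. Here the estimate is made at one fixed point of a Borel subgroup, and the case of equality determines the stabilizer. Note also that the two new cases are among the varieties with small dual studied by L.~Ein \cite{Ei86}. We do not solve the analogous problem for a smooth boundary of codimension at least~$2$.\\

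The paper is organized as follows. In Section \ref{s1}, we fix notation and list the known results that we use. In Section \ref{s2}, we check that the pairs of Theorem \ref{main} occur.

In Section \ref{s3}, we show that either the stabilizer has maximal rank or the open orbit is a rational homology sphere, and we obtain the two values of the index. The rational homology spheres are treated in Section \ref{s4}.

In Section \ref{s5}, we study a fixed point of the boundary. This settles all cases but one, where a curve through this point lies in an orbit of the unipotent radical. That case is treated in Section \ref{s6}.

\section{Notation}\label{s1}

All varieties are defined over $\Cbb$. We write $\Omega=X\setminus D$. From Section \ref{s3} on we work under the following hypothesis.
\begin{itemize}
\item[$(*)$] $X$ is smooth and projective of dimension $n\geq3$, $D$ is a smooth ample divisor, $\Omega$ is an orbit $G/H$ of a connected linear algebraic group acting on $X$, $\pi_1(\Omega)=1$ and $H^2(\Omega,\Qbb)=0$.
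\end{itemize}
Then $H$ is connected. Write $G=L\ltimes U$, where $U$ is the unipotent radical. Since $\Omega$ is simply connected, $(L,L)\ltimes U$ is still transitive. So we assume that $L$ is semi-simple and simply connected. Let $M\subset L$ be a Levi subgroup of $H$. The map $L/M\to\Omega$ is a homotopy equivalence, so $M$ is semi-simple. It follows that $\Pic\Omega=0$ and $\Pic X=\Zbb D$. We write
$$-K_X=rD,$$
and we denote by $\omega$ a rational $n$-form with divisor $-rD$. It is $G$-invariant.

Let $T$ be a maximal torus of $L$, with Weyl group $W$. For a root $\alpha$, we denote by $e_\alpha$ a root vector and by $U_\alpha\subset\SL_2^\alpha$ the corresponding subgroups. For a character $\chi$ of $T$, we denote by $L_\chi$ the Levi subgroup whose roots are orthogonal to $\chi$, and by $V(\chi)$ the simple module with extremal weight $\chi$. The {\it weight} of a point $p\in X^T$ is the character $\chi$ such that $T$ acts on $\Oc(D)_p$ by $-\chi$. As $D$ is ample, we have:
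\begin{equation}\label{raise}
\parbox{0.82\textwidth}{if $U_\alpha$ moves a fixed point $p$ of weight $\chi$, then $\overline{U_\alpha p}$ contains a fixed point of weight $\chi+d\alpha$ with $d\geq1$.}
\end{equation}

A {\it line} is a rational curve $\ell$ with $D\cdot\ell=1$; bundles on $\ell$ are understood on its normalization. Families of lines are proper, and by bend-and-break only finitely many lines pass through two distinct points. Lines meeting $\Omega$ are free. Let $\Kc$ be an irreducible component of the space of lines which covers $X$, and let $\Kc_x$ be the fiber of the universal family over $x\in\Omega$. It is smooth and projective of dimension $r-2$, and it is connected because $\pi_1(\Omega)=1$. By \cite{Ke02} and the homogeneity of $\Omega$, these lines are immersed at $x$ and the tangent map $\tau:\Kc_x\to\Pbb(T_xX)$ is a finite morphism. A line $\ell$ is {\it standard} if $T_X|_\ell\simeq\Oc(2)\oplus\Oc(1)^{r-2}\oplus\Oc^{n+1-r}$. This is an open condition. We then denote by $T^+_\ell\subset T_xX$ the fiber of the positive part.

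We use the following results on a Fano manifold $X$ with Picard number~1, dimension $n$ and index $r$.
\begin{itemize}
\item[(F1)] If $r\geq n$, then $X$ is $\Pbb^n$ or $Q^n$ \cite{KO73}.
\item[(F2)] If $r=n-1$ and $n\geq6$, then $X$ is a weighted complete intersection or $\Gr(2,5)$ \cite{Fu90}.
\item[(F3)] If $r=n-2$ and $n\geq9$, then $X$ is a weighted complete intersection, $\Sbb_{10}$ or a hyperplane section of $\Sbb_{10}$ \cite{Mu89,Me99}.
\item[(F4)] If $\tau(\Kc_x)$ is a Segre variety $\Pbb^1\times\Pbb^{m-3}\subset\Pbb^{2m-5}=\Pbb(T_xX)$ for general $x$, then $X\simeq\Gr(2,m)$ \cite{Mo08}.
\end{itemize}
We also use the Borel--de Siebenthal list of semi-simple subgroups of maximal rank \cite{BdS49}. Recall that a root which is an integral combination of roots of such a subgroup is one of its roots.

\section{The examples}\label{s2}

In each variety of Theorem \ref{main}, the smooth hyperplane sections form one orbit of the automorphism group. The complements
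$$\Cbb^n,\quad \SO_{n+1}/\operatorname{O}_n,\quad \SO_{n+1}/\SO_n,\quad \Sp_{2m}/(\Sp_2\times\Sp_{2m-2}),\quad F_4/\Spin_9$$
in $\Pbb^n$, $\Pbb^n$, $Q^n$, $\Gr(2,2m)$ and $E_6/P_1$ are classical \cite{Ak83}.

A smooth hyperplane section of $\Gr(2,2m+1)$ is given by a skew-form whose kernel $K$ has dimension~$1$. A non-isotropic plane maps isomorphically onto a non-isotropic plane of $\Cbb^{2m+1}/K=\Cbb^{2m}$. So $\Sp_{2m}\ltimes\operatorname{Hom}(\Cbb^{2m},K)$ is transitive on the complement.

Let $\Delta_\pm$ be the half-spin modules of $\Spin_8$. Then $\Sbb_{10}\subset\Pbb(\Delta_+\oplus\Delta_-)$ is the closure of the set of points $[a,v\cdot a]$, where $a\neq0$ is isotropic and $v\in\Cbb^8$. The group $\Cbb^8$ acts on it by $[a,b]\mapsto[a,b+v\cdot a]$. Let $\psi\in\Delta_+$ be non-isotropic. The hyperplane section $\langle\psi,a\rangle=0$ is the smooth variety $(B_3,\alpha_1,\alpha_3)$ of \cite{Pa07}. Its complement is a vector bundle of rank~$4$ over the affine quadric $\Spin_7/\SL_4$, and $\Spin_7\ltimes\Cbb^8$ is transitive on it.

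\section{The stabilizer and the index}\label{s3}

The rest of the paper is devoted to the following result.

\begin{teo}\label{reduced}
If $(X,D)$ satisfies $(*)$, then $X$ is $\Pbb^n$, $Q^n$, $\Gr(2,m)$, $\Sbb_{10}$ or $E_6/P_1$.
\end{teo}

\begin{proof}[Proof that Theorem \ref{reduced} implies Theorem \ref{main}]
The group $\Aut^0(X,D)$ preserves an ample class, so it is linear. Hence $X$ is unirational, and so Fano. Write $D\sim dD_1$, where $D_1$ is the ample generator of $\Pic X$. If $X=\Pbb^n$, and in particular if $n=2$, then $d\leq2$, because smooth hypersurfaces of higher degree have finitely many linear automorphisms.

Let $n\geq3$. By the Lefschetz theorems, $\pi_1(\Omega)=\Zbb/d$ and $H^2(\Omega,\Qbb)=0$. Let $X'\to X$ be the cyclic cover of degree $d$ branched along $D$. The preimage $\Omega'$ of $\Omega$ is its universal cover, and a finite cover of our group acts on $X'$, transitively on $\Omega'$. A rank one local system on $\Omega$ with non-trivial monodromy around $D$ has the same cohomology with and without compact supports, so this cohomology lies in degree $n$. Thus $H^2(\Omega',\Qbb)=0$, and $X'$ satisfies $(*)$. If $d=1$ we are done. If $d\geq2$, then $X=\Pbb^n$: by \cite{HM99}, a finite morphism from a flag variety with Picard number~1 onto a smooth variety other than $\Pbb^n$ is an isomorphism.
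\end{proof}

From now on we assume $(*)$.

\begin{lem}\label{arc}
Let $S\subset G$ be a reductive subgroup which fixes a point $z\in D$. There is an $S$-stable curve through $z$ whose branch at $z$ is smooth and transverse to $D$. The kernel of the action of $S$ on $\Oc(D)_z$ fixes it pointwise. In particular this kernel fixes a point of $\Omega$.
\end{lem}

\begin{proof}
There is an $S$-equivariant \'etale map from a neighbourhood of $z$ to $T_zX$. Take the branch through $z$ of the preimage of an $S$-stable complement of $T_zD$.
\end{proof}

\begin{lem}\label{dicho}
One of the following holds.
\begin{itemize}
\item[(i)] $\Omega=L/M$ is a rational homology sphere of odd dimension $n$.
\item[(ii)] $M$ has maximal rank, and there is a $G$-morphism $\pi:\Omega\to L/M$ whose fibers are the $U$-orbits.
\end{itemize}
\end{lem}

\begin{proof}
For $i<n$, the Gysin sequence and the Lefschetz theorems give
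\begin{equation}\label{gysin}
H^i(\Omega,\Qbb)=H^i(X,\Qbb)/D\cdot H^{i-2}(X,\Qbb),
\end{equation}
which is pure of weight $i$. On the other hand, $H^*(L/M)$ has only even weights. Indeed it embeds in $H^*(L/T_M)$, where $T_M\subset T$ is a maximal torus of $M$, and $L/T_M$ is a principal torus bundle over $L/T$. So $H^i(\Omega,\Qbb)=0$ for all odd $i<n$. Moreover $\Omega$ is affine and has the homotopy type of a closed orientable manifold of dimension $\dim L/M$. Hence $\dim L/M\leq n$.

Suppose that $M$ is not of maximal rank. Then the Euler characteristic of $\Omega$ is zero. So $\dim L/M=n$ is odd, and $\Omega$ is a rational homology sphere by Poincar\'e duality. By Luna's criterion \cite{Lu75}, a closed orbit of $N_L(M)$ in $\Omega^M$ lies in a closed $L$-orbit. The stabilizer is reductive, contains $M$, and is conjugate to a subgroup of $H$. So it equals $M$, and this orbit is $\Omega$.

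Suppose that $M$ has maximal rank. The image of $H$ in $L=G/U$ has Levi subgroup $M$. The roots of its unipotent radical have sum zero, because $M$ is semi-simple. So this radical is trivial, and $\Omega/U=L/M$.
\end{proof}

In case (ii), we put
$$2h=\dim L/M,\qquad \delta=n-2h,\qquad k=h+\delta,\qquad P(t)=\sum_j b_{2j}(L/M)\,t^j.$$
The polynomial $P$ is palindromic of degree $h$. Let $\sigma^2$ be the variance of the probability distribution with generating function $P(t)/P(1)$, and put $A=12\sigma^2-h$.

\begin{prop}\label{index}
In case (ii), we have $r=k+1$ or $r=\dfrac{A+k(k+1)}{2k}$.
\end{prop}

\begin{proof}
For a smooth projective variety $Y$ of dimension $d$, let $e_Y(t)=\sum_p e_pt^p$, where $e_p=(-1)^p\chi(Y,\Omega^p_Y)$. The identity of A.~Libgober and J.~Wood \cite{LW90} is
$$c_1c_{d-1}(Y)=\sum_pe_p\Big(6\big(p-\tfrac d2\big)^2-\tfrac d2\Big).$$
The cohomology of $\Omega$ is spanned by algebraic classes. So the additivity of Hodge--Deligne polynomials gives $e_X-e_D=t^kP$, and then duality gives $e_X-te_D=P$. Thus
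$$e_X=P\cdot(1+t+\cdots+t^k),\qquad e_D=P\cdot(1+t+\cdots+t^{k-1}).$$
Variances add under products. With $A'=A+k(k+1)$, we obtain
$$c_1c_{n-1}(X)=\tfrac12P(1)(k+1)A',\qquad c_1c_{n-2}(D)=\tfrac12P(1)k(A'-2k),\qquad c_{n-1}(D)=P(1)k.$$
Now $D\cdot c_{n-1}(X)=c_{n-1}(D)+D\cdot c_{n-2}(D)$, with $c_1(X)=rD$ and $c_1(D)=(r-1)D$. Hence
$$(r-1)(k+1)A'=2kr(r-1)+rk(A'-2k),$$
that is, $(r-k-1)(A'-2kr)=0$.
\end{proof}

\section{When the open orbit is a rational homology sphere}\label{s4}

\begin{lem}\label{vertex}
Let $\chi$ be a vertex of the convex hull of the weights of $X^T$. The fixed points of weight $\chi$ form a smooth connected variety $Y$, and $D$ generates $\Pic Y$. If $\dim Y\leq1$, then $\Oc(D)$ has no base point on $Y$.
\end{lem}

\begin{proof}
For a suitable one-parameter subgroup, $Y$ is the fixed component whose Bia\l ynicki-Birula cell $X^+$ is open. This cell is an affine bundle over $Y$, so $\Pic X\to\Pic X^+=\Pic Y$ is onto. If $Y$ is a point, the components of $X\setminus X^+$ form a basis of $\Pic X$. So $X\setminus X^+$ is a member of $|D|$ which avoids $Y$. If $Y$ is a curve, it is a line. It meets every divisor, so $X\setminus X^+$ has codimension at least~$2$. Then all sections of $\Oc(D)|_Y$ extend to $X$.
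\end{proof}

\begin{prop}\label{sphere}
In case (i) of Lemma \ref{dicho}, $X$ is a quadric.
\end{prop}

\begin{proof}
By the classification of simply connected homogeneous rational homology spheres (see \cite[p.~195--196]{Be78} and \cite[Sections 1 and 2]{KZ04}), a simple factor of $L$ is transitive. We replace $L$ by this factor. Then $M$ has corank~$1$, and $L/M$ is one of the following:
\begin{itemize}
\item[(a)] an affine quadric, under $\SO_{2m}$, $\SL_m$, $\Sp_{2m}$, $\Spin_7$ or $\Spin_9$;
\item[(b)] $\SO_{2m+1}/\SO_{2m-1}$ with $m\geq2$, or the quotient of $G_2$ by one of its three non-principal subgroups of type $A_1$;
\item[(c)] the quotient of $\SL_3$, $\Sp_4$ or $G_2$ by its principal subgroup of type $A_1$.
\end{itemize}
Let $z\in X^T$ have weight $\chi$. Then $z\in D$, and $\ker\chi$ lies in a conjugate of $M$ by Lemma \ref{arc}. A maximal torus of $M$ is its own centralizer, so $\ker\chi$ is a maximal torus of this conjugate. Hence $\chi$ is primitive, and it is determined up to sign and up to $W$. In particular all the weights of $X^T$ have the same length, so they are vertices. By (\ref{raise}), the orbit $Lz$ is closed.

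Let $Y\ni z$ be as in Lemma \ref{vertex}, and let $S\supset Y$ be the component of $X^{\ker\chi}$ through $z$. Then $S\cap\Omega$ is an orbit of the centralizer of $\ker\chi$. If $\chi$ is not proportional to a root, then $S$ is a curve and $Y$ is a point. If $\chi$ is a positive multiple of a root $\alpha$, then $S\cap\Omega$ is a quotient of $\SL_2^\alpha$ by a finite group. In this case $T_zS$ contains the weights $-\alpha$ and $-\chi$, tangent and normal to $D$ respectively. So $\dim Y\leq1$ in all cases. By Lemma \ref{vertex}, some section of $\Oc(D)$ of weight $-\chi$ does not vanish at $z$. No weight of $H^0(X,\Oc(D))$ is longer, so this section generates a copy of $V(\chi)^*$ in $\Cbb[L/M]$. In particular $V(\chi)^M\neq0$.

{\it Case (a).} The module $V(\chi)$ is the one which defines the quadric, or its dual. The dimension of $V(\chi)^M$ is $2$ for $\Sp_{2m}$ and $1$ otherwise. So all the copies of $V(\chi)^*$ in $\Cbb[\Omega]$ consist of linear forms on the ambient $\Cbb^{n+1}$. Therefore the constants and a submodule of the linear forms give a subsystem of $|D|$ with no base point in $X^T$, and hence with no base point. It defines a finite morphism. A proper non-zero submodule has dimension $(n+1)/2<n$, so all the linear forms occur. The morphism is then finite and birational onto $Q^n$, so $X\simeq Q^n$.

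{\it Case (b).} Here $\chi$ is a root $\alpha$. The fixed locus of $T$ in the threefold $S$ consists of $Y$ and its image under the reflection in $\alpha$. It cannot consist of two points, so $Y$ is a line. The bundle $T_S|_Y$ is filtered by $T_Y$, the trivial bundle spanned by $e_{-\alpha}$, and $\Oc(D)|_Y$. Thus $-K_S\cdot Y=3$. But $\Pic(S\cap\Omega)$ is finite, so $-K_S$ is a rational multiple of $D|_S$. Comparing weights at $z$ gives $-K_S\equiv2D|_S$. Then $-K_S\cdot Y=2$, a contradiction.

{\it Case (c).} The character $\chi$ is conjugate to the primitive multiple of $\pm(\alpha_1-\alpha_2)$. For $\SL_3$, the module $V(\chi)$ is $\Cbb^3$ or its dual. For $\Sp_4$, we have $\chi=2\omega_1+\omega_2$, and the restriction of $V(\chi)$ to $M$ is $S^4\Cbb^2\otimes S^6\Cbb^2$. For $G_2$, we have $\chi=\omega_1+\omega_2$, and the restriction has character $\prod_j(q^j+q^{-j})$, where $j=1,1,2,3,4,5$. The coefficients of $q^0$ and $q^2$ are both equal to~$6$. In the three cases $V(\chi)^M=0$, a contradiction.
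\end{proof}

\section{A fixed point of the boundary}\label{s5}

From now on we are in case (ii) of Lemma \ref{dicho}. Choose a $T$-fixed point $z$ of $D^U$ whose weight $\chi$ has maximal length. By (\ref{raise}), $z$ is fixed by $U_\beta$ whenever $(\chi,\beta)\geq0$. In particular it is fixed by $L_\chi$. Let $C$ be the curve given by Lemma \ref{arc} for $L_\chi$. It is fixed pointwise by the kernel $S_0$ of $\chi$ in $L_\chi$. If $\chi\neq0$, it is the closure of a $T$-orbit $C^0\subset\Omega$.

\subsection{Determinants of vector fields}

We view the Lie algebra $\lf\oplus\uf$ of $G$ as a space of sections of $T_X(-\log D)$. A nilpotent element which fixes $z$ acts trivially on the normal line to $D$ at $z$, so it vanishes at $z$ as a section of $T_X(-\log D)$. This applies to $\uf$, and to $e_\beta$ when $(\chi,\beta)>0$.

Let $(\uf_i)$ be the lower central series of $\uf$. Each $\uf_i$ generates a subbundle of $T_\Omega$, of rank $\delta_i$. We call a {\it frame} a family $\xi=(\xi_1,\ldots,\xi_n)$ of $T$-eigenvectors, $2h$ of them in $\lf$ and $\delta$ of them in $\uf$, such that exactly $\delta_i$ of them lie in $\uf_i$ for every $i$. Since $[\uf,\lf]\subset\uf$ and $[\uf,\uf_i]\subset\uf_{i+1}$, the function $\omega(\xi)=\omega(\xi_1,\ldots,\xi_n)$ is $U$-invariant. So it is a function on $L/M$.

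If $\chi=0$, then $S_0=L$ fixes a point of $\Omega$, so $M=L$ and $\omega(\xi)$ is constant. Choose $\xi$ so that this constant is not zero. The $n$ sections $\xi_i$ vanish at $z$, so $r-1\geq n$ and $X=\Pbb^n$. We now assume $\chi\neq0$ and $M\neq L$.

Suppose that $\omega(\xi)$ is not zero on $C^0$, and let $\nu(\xi)$ be the sum of the weights of the $\xi_i$. Let $t$ be a coordinate on $C^0\simeq\Cbb^*$ which vanishes at $z$. By equivariance, $\omega(\xi)|_{C^0}$ is a multiple of $t^{\nu(\xi)/\chi}$. As a logarithmic form, $\omega$ has a pole of order $r-1$ along $D$. Hence
\begin{equation}\label{order}
r-1=\operatorname{ord}_z(\xi_1\wedge\cdots\wedge\xi_n|_C)-\nu(\xi)/\chi,
\end{equation}
where the order is taken in $\bigwedge^nT_X(-\log D)$.

\begin{lem}\label{long}
Let $\alpha$ be a long root. If a semi-simple subgroup of $L$ contains $L_\alpha$, then $\alpha$ is one of its roots.
\end{lem}

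\begin{proof}
We may assume that $L$ is simple. In type $A$ the subgroup is $L$. In the other types, suppose that $\alpha$ is not a root of the subgroup. Being semi-simple, the subgroup has a root $\gamma$ with $\langle\gamma,\check\alpha\rangle=1$. The roots of a given length with this property are conjugate under the Weyl group of $L_\alpha$. So $\alpha-\gamma$ is also a root of the subgroup, and then so is $\alpha$.
\end{proof}

\begin{lem}\label{short}
Suppose that $\pi(C^0)$ is not a point. Then $\chi$ is a short root $\alpha$, and $\pi(C^0)\subset\SL_2^\alpha\cdot\bar x$ for a $T$-fixed point $\bar x$. If $M$ denotes the stabilizer of $\bar x$, then $L/M$ is one of
$$B_m/D_m,\quad G_2/A_2,\quad C_m/C_1C_{m-1},\quad C_m/C_1C_1C_{m-2},\quad F_4/B_4,\quad F_4/D_4,$$
with $m\geq2$ in type $B$ and $m\geq3$ in type $C$.
\end{lem}

\begin{proof}
The group $T\cap S_0$ has a dense cyclic subgroup and fixes the points of $\pi(C^0)$. So it lies in a maximal torus of each of their stabilizers. Let $Z$ be its connected centralizer. Then $Z\cdot\pi(C^0)$ is the $Z$-orbit of a $T$-fixed point $\bar x$. The roots of $Z$ are integral multiples of $\chi$. As $Z\bar x$ is not a point, $Z=T\cdot\SL_2^\alpha$, where $\alpha$ is a positive multiple of $\chi$ and is not a root of $M$.

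The group $M$ contains $g^{-1}S_0g$ for some $g\in\SL_2^\alpha$. So it contains every root subgroup which commutes with $\SL_2^\alpha$, and in particular the other simple factors of $L$. By Lemma \ref{long}, $\alpha$ is short. Hence it is primitive, and $\chi=\alpha$.

In type $B_m$, with $\alpha=\epsilon_1$, the roots $\epsilon_i\pm\epsilon_j$ with $i,j\geq2$ are roots of $M$. This forces $M=D_m$. In type $C_m$, with $\alpha=\epsilon_1+\epsilon_2$, the group $M$ is a product of symplectic groups. The indices $3,\ldots,m$ lie in one block, and $1,2$ lie in different blocks. In type $F_4$, the group $M$ contains a subgroup of type $B_3$, so it is $B_4$ or $D_4$. In type $G_2$, the group $M$ has the long roots orthogonal to $\alpha$ but not $\alpha$, so it is $A_2$.
\end{proof}

\subsection{When $\pi(C^0)$ is a closed curve}

\begin{prop}\label{closed}
If $\pi(C^0)$ is a closed curve in $L/M$, then $X$ is $\Pbb^n$, $Q^n$, $\Gr(2,2m)$ or $E_6/P_1$.
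\end{prop}

\begin{proof}
We use Lemma \ref{short}. Let $y=g\bar x$ be a point of $\pi(C^0)$, with $g\in\SL_2^\alpha$. No entry of $g$ is zero, because $\overline{Ty}$ contains no fixed point. We construct a frame such that $\omega(\xi)(y)\neq0$. In (\ref{order}), an eigenvector of weight $\nu$ contributes at least $-\frac12\langle\nu,\check\alpha\rangle$, and at least one more if it vanishes at $z$.

Let $\bar\uf=\bigoplus\uf_i/\uf_{i+1}$. Its evaluation along the fiber over $\bar x$ has rank $\delta$, and defines a non-zero element $\phi\in\bigwedge^\delta\bar\uf^*$ fixed by $M$. Since $T$ fixes $\phi$, the orbit $\SL_2^\alpha\cdot\phi$ is closed. So $g\phi$ cannot be contracted to $0$ by $\check\alpha$. It is therefore non-zero on some wedge of homogeneous eigenvectors whose total weight is non-positive on $\check\alpha$. We lift these $\delta$ vectors to $\uf$. Together they contribute at least $\delta$.

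Next we choose a basis of $\lf/\operatorname{Ad}(g)\mf$, one $\alpha$-string at a time. In $\mathfrak{sl}_2^\alpha$ we take $e_{-\alpha}$ and $\check\alpha$, which contribute $1$. Any other string of length $j+1$ is the space of binary forms of degree $j$. Let $p,q$ be the images by $g$ of the two coordinate forms; neither is proportional to a coordinate form. All long roots and all strings of length $1$ belong to $M$. So the strings which are not contained in $M$ are of the following kinds.
\begin{itemize}
\item Length $2$, with no root in $M$. We take both root vectors. One of them vanishes at $z$, so they contribute $1$.
\item Length $2$, with one root in $M$. The string meets $\operatorname{Ad}(g)\mf$ in $\Cbb p$ or $\Cbb q$. We take the lowest vector, which contributes $1/2$.
\item Length $3$ or $4$, with only the two ends in $M$. The string meets $\operatorname{Ad}(g)\mf$ in the span of $p^j$ and $q^j$. This span contains no non-zero multiple of the square of a coordinate form. We take the $j-1$ lowest vectors. They contribute $1$ if $j=2$, and $2$ if $j=3$.
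\end{itemize}
There are $2h$ roots outside $M$. Adding up, we get $r\geq k+1+c$, where $c=2$ for $G_2$, and $2c$ is the number of roots outside $M$ orthogonal to $\alpha$ in the other cases.

For $B_m/D_m$ we have $c=m-1$. In this case and for $G_2/A_2$, the inequality reads $r\geq n$, and (F1) applies. In the other cases $c\geq1$, so Proposition \ref{index} gives
$$A\geq k(k+1+2c).$$
The numerical data are as follows.
$$\begin{array}{c|c|c|c|c}
L/M & P(t) & h & c & A\\ \hline
C_m/C_1C_{m-1} & (1-t^{2m})/(1-t^2) & 2m-2 & 1 & h(h+3)\\
C_m/C_1C_1C_{m-2} & (1-t^{2m})(1-t^{2m-2})/(1-t^2)^2 & 4m-6 & 1 & 8m^2-12m+2\\
F_4/B_4 & 1+t^4+t^8 & 8 & 3 & 120\\
F_4/D_4 & (1+t^4)(1+t^4+t^8) & 12 & 3 & 164
\end{array}$$
As $k\geq h$ and $m\geq3$, the second and fourth rows are impossible, and the other two force $\delta=0$. Then $\Omega$ is a symmetric space of rank~$1$. It has only one invariant divisorial valuation, which must be the order along $D$. This valuation determines the ring $\bigoplus_jH^0(X,\Oc(jD))$. So $X$ is $\Gr(2,2m)$ or $E_6/P_1$.
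\end{proof}

\subsection{When the closure of $\pi(C^0)$ contains a fixed point}

Suppose now that the closure of $\pi(C^0)$ in $L/M$ contains a $T$-fixed point $\bar x$. We take for $M$ the stabilizer of $\bar x$. It contains $T$ and $S_0$, so
\begin{equation}\label{levi}
L_\chi\subset M.
\end{equation}
Let $\Lambda$ be the set of roots $\beta$ outside $M$ such that $(\chi,\beta)>0$. By (\ref{levi}), the roots outside $M$ form the set $\Lambda\cup-\Lambda$, so $\Lambda$ has $h$ elements. Let $F=\pi^{-1}(\bar x)$, and let $V$ be the tangent space of $F$ at an $M$-fixed point.

\begin{lem}\label{bound}
We have $r\geq k+1$. If equality holds, the weights of $T_X(-\log D)_z$ are the $\nu-\chi$, the $\beta-\chi$ and the $-\beta$, where $\nu$ runs over the weights of $V$ and $\beta$ over $\Lambda$.
\end{lem}

\begin{proof}
Take the frame formed by the $e_{\pm\beta}$ with $\beta\in\Lambda$, and by $\delta$ elements of $\uf$ which give a basis of $V$. Then $\nu(\xi)=0$, because $M$ is semi-simple. So $\omega(\xi)$ is constant on the closure of $\pi(C^0)$, and it is not zero at $\bar x$. The $e_\beta$ with $\beta\in\Lambda$ and the elements of $\uf$ are $k$ sections which vanish at $z$. Hence $r-1\geq k$ by (\ref{order}). In case of equality, these $k$ sections divided by $t$, together with the $e_{-\beta}$, form a basis at $z$.
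\end{proof}

\begin{prop}\label{g2}
If $L/M=G_2/A_2$ and $\chi$ is a short root, then $X$ is $Q^6$ or $\Sbb_{10}$.
\end{prop}

\begin{proof}
Here $h=3$ and $A=24$. If $r>k+1$, Proposition \ref{index} gives $k(k+1)<24$. As $r$ is an integer, $k=3$ and $r=n=6$, so $X=Q^6$.

Let $r=k+1=n-2$. The orbit $Lz\subset D$ has a long root among its tangent weights at $z$. No $\beta-\chi$ or $-\beta$ with $\beta\in\Lambda$ is a long root. So by Lemma \ref{bound}, $\SL_3$ acts non-trivially on $V$. Thus $\delta\geq3$ and $n\geq9$. By (\ref{gysin}) we have $b_6(X)\geq2$, so $X$ is not a weighted complete intersection. By (F3), it remains to exclude the hyperplane section of $\Sbb_{10}$, for which $\delta=3$.

This variety is $(B_3,\alpha_1,\alpha_3)$. By \cite[Section 4]{Pa07}, its automorphism group is isogenous to $(\Spin_7\times\Cbb^*)\ltimes\Cbb^8$, and $\Cbb^8$ acts by translations on the open orbit, which is the spinor bundle of rank~$4$ over $Q^5$. The subgroup $G_2$ normalizes no non-trivial unipotent subgroup of $\Spin_7$. So the image of $U$ is a $G_2$-submodule of $\Cbb^8=\Cbb^7\oplus\Cbb$, and it contains $\Cbb^7$ because $V$ is not trivial. The sections which vanish at a point of $Q^5$ form an isotropic $4$-space, which cannot lie in the non-degenerate hyperplane $\Cbb^7$. Hence the general $U$-orbit has dimension~$4$, a contradiction.
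\end{proof}

If $\pi(C^0)$ is not a point, then Lemma \ref{short} applies. In its list, only $G_2/A_2$ has no root outside $M$ orthogonal to $\chi$. So by (\ref{levi}), Proposition \ref{g2} settles this case.

\section{When the curve lies in an orbit of the unipotent radical}\label{s6}

It remains to prove Theorem \ref{reduced} when $C^0\subset F$.

\subsection{Lines and planes}

\begin{lem}\label{line}
After conjugating $L$ by an element of $U$ which commutes with $T$, there is a $T$-stable line $E\subset\overline F$ which joins $z$ to an $M$-fixed point $x\in F$.
\end{lem}

\begin{proof}
Let $U'$ be the centralizer of $T\cap S_0$ in $U$. It is transitive on the fixed locus of $T\cap S_0$ in $F$, and the weights of its Lie algebra are integral multiples of $\chi$. Write $U'=U'_{<0}\cdot U'_{\geq0}$ according to the signs of these multiples. Let $x_0\in F$ be fixed by $M$, and write a point of $C^0$ as $p=u_-u_+x_0$. Identify $T/(T\cap S_0)$ with $\Cbb^*$ by means of $-\chi$.

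As $t\to0$, the arc $t\cdot u_+x_0=(tu_-^{-1}t^{-1})\,t\cdot p$ tends to $z$. It is transverse to $D$, because the first factor is an arc of $G$ through the identity. As $t\to\infty$, it tends to a $T$-fixed point $x$ of $F$. So its closure $E$ is a line. Finally $x=ux_0$ for some $u\in U$ commuting with $T$, and we replace $L$ by $uLu^{-1}$. This does not affect $z$, which is fixed by $U$.
\end{proof}

\begin{prop}\label{standard}
We have $r=k+1$. The line $E$ is standard, and $T^+_E=V\oplus\bigoplus_{\beta\in\Lambda}\Cbb e_\beta$.
\end{prop}

\begin{proof}
Let $P_z\subset L$ be the stabilizer of $z$; it is a parabolic subgroup with Levi subgroup $L_\chi$. The connected group $M\cap P_z$ fixes $x$ and $z$, so it preserves $E$. Hence $T_xE$ is a highest weight line of $V$, of weight $\chi$. This gives $\delta\geq1+\dim M/(M\cap P_z)$, and therefore
$$N:=\dim L/P_z=h+\dim M/(M\cap P_z)\leq k-1.$$
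By (\ref{levi}), the Poincar\'e polynomial of $L/P_z$ is the product of $P(t)$ and that of $M/(M\cap P_z)$. Its coefficients are symmetric and unimodal, so its variance is at most that of the uniform distribution. Thus $A\leq12\sigma^2\leq N(N+2)<k(k+1)$. The second value in Proposition \ref{index} is then smaller than $k+1$, and $r=k+1$ by Lemma \ref{bound}.

Now apply the proof of Lemma \ref{bound} to $E$ in place of $C$. The frame is a basis at all points of $E$ other than $z$. So it splits $T_X(-\log D)|_E$ as $\Oc(1)^k\oplus\Oc^h$, where $\Oc(1)^k$ is spanned by $\uf$ and the $e_\beta$ with $\beta\in\Lambda$. The normal bundle of $E$ is the quotient by the subbundle $T_E(-z)\simeq\Oc(1)$. The result follows.
\end{proof}

\begin{lem}\label{plane}
Let $g\in M$ be such that $gz\neq z$. There are a morphism $\varphi:\Pbb^2\to X$ with $\varphi^*\Oc(D)=\Oc(1)$ and a point $o$ over $x$, such that $E$ and $gE$ are images of lines through $o$. The line $\varphi(\Pbb^2)\cap D$ is fixed pointwise by $U$. If $g$ normalizes $T$, then $\varphi$ is $T$-equivariant.
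\end{lem}

\begin{proof}
The stabilizer of $x$ in $U$ is connected and fixes $gz$, so it preserves $gE$. We can therefore attach to each point $ux$ of $F$ the line $ugE$, which joins $ux$ to $gz$. Restrict this family to $E\cap F$ and extend it over $z$ by properness. We get a ruled surface $\Sigma\to\Pbb^1$ with a morphism $\varphi:\Sigma\to X$, and a section $\Sigma_1$ mapped birationally onto $E$.

The divisor $\varphi^*D$ is the sum of a section $\Sigma_0$, which is contracted to $gz$, and of $d$ fibers. So $\Sigma_0^2=-d$ and $(\varphi^*D)^2=d$. The image of $\varphi$ contains $E$ and $gE$, so $d\geq1$. From $1=\varphi^*D\cdot\Sigma_1=\Sigma_0\cdot\Sigma_1+d$ we obtain $d=1$ and $\Sigma_0\cdot\Sigma_1=0$. Contracting $\Sigma_0$ gives the required plane.

Its image meets $D$ along a line through $z$ and $gz$. The group $U$ preserves this line and fixes two of its points. Being unipotent, it fixes the line pointwise. The last assertion is clear from the construction.
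\end{proof}

Let $W_M$ be the Weyl group of $M$.

\begin{lem}\label{difference}
Let $w\in W_M$ be such that $w\chi\neq\chi$. There are roots $\beta,\beta'$ outside $M$ and an integer $a\geq1$ such that $\beta-\beta'=a(\chi-w\chi)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{plane} to a representative of $w$. The lines through $o$ give a $T$-stable pencil of lines through $x$, on which $T$ acts by $\chi-w\chi$. Its two fixed members are standard, hence all members are. Each member $\ell$ meets $D$ at a zero of all the vector fields of $\uf$, so $T_\ell^+\supset V$.

Thus the spaces $T^+_\ell/V$ form a $T$-stable subbundle of the trivial bundle with fiber $\lf/\mf$ on $\Pbb^1$. Its weights at the two fixed points are $\Lambda$ and $w\Lambda$. Splitting it equivariantly into line bundles, we get a bijection
$$\Lambda\lra w\Lambda,\qquad\beta\longmapsto\beta-a_\beta(\chi-w\chi),\qquad a_\beta\in\Zbb_{\geq0}.$$
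We must show that the $a_\beta$ are not all zero. Let $\lambda$ be the sum of the roots of $\Lambda$. By the above, for any $w_1,w_2\in W_M$ with $w_1\chi\neq w_2\chi$, the vector $w_1\lambda-w_2\lambda$ is a multiple of $w_1\chi-w_2\chi$. Three distinct points of $W_M\chi$ are never collinear, so the ratio $e$ is the same for all pairs. Then $\lambda-e\chi$ is $W_M$-invariant, so it is zero. As $(\lambda,\chi)>0$, we get $\sum a_\beta=e>0$.
\end{proof}

\subsection{The list of stabilizers}

\begin{prop}\label{list}
The pair $(L/M,\chi)$ is $(C_m/C_1C_{m-1},\epsilon_1)$ with $m\geq2$, or $(B_3/D_3,\omega_3)$, or $(G_2/A_2,\omega_1)$.
\end{prop}

\begin{proof}
By (\ref{levi}), $\chi$ is non-zero on every simple factor of $L$ which is not contained in $M$. The roots $\beta,\beta'$ of Lemma \ref{difference} are congruent modulo the root lattice of $M$, and they do not belong to this lattice. So they lie in the same simple factor. Taking a $w$ which moves every non-zero component of $\chi$, we see that $\chi$ is supported on one simple factor. The other factors lie in $M$. In this proof we may thus assume that $L$ is simple.

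Choose $\chi$ dominant, and normalize the long roots to have square length~$2$. Apply Lemma \ref{difference} to the reflection in a root $\gamma$ of $M$. It shows that $|\langle\chi,\check\gamma\rangle|$ is less than the length of a $\gamma$-string not containing $\gamma$. Hence
\begin{equation}\label{level}
|(\chi,\gamma)|\leq1\quad\mbox{for all roots $\gamma$ of $M$.}
\end{equation}
In particular $\chi$ is not a long root, by (\ref{levi}) and Lemma \ref{long}.

{\it Types $A$, $D$, $E$.} A root $\gamma$ of $M$ with $(\chi,\gamma)=1$ is the sum of one simple root and of roots of $L_\chi$. This simple root is then a root of $M$. So the root lattice of $M$ is generated by simple roots. It has full rank, hence $M=L$, a contradiction.

{\it Type $B_m$, $m\geq3$.} The group $M$ is a product of at least one block $D_a$ with $a\geq2$, and of at most one block $B_b$. In a block $D_a$, the coordinates of $\chi$ are non-zero by (\ref{levi}), and $|\chi_i|+|\chi_j|\leq1$. So they equal $1/2$. Then no coordinate of $\chi$ is an integer, and all of them equal $1/2$ by (\ref{level}). By (\ref{levi}) there is only one block. So $M=D_m$ and $\chi=\omega_m$. If $m\geq4$, changing four signs contradicts Lemma \ref{difference}.

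{\it Type $C_m$, $m\geq2$.} The group $M$ is a product of symplectic groups. By (\ref{level}), we have $\chi=\epsilon_1+\cdots+\epsilon_a$, and then $M=C_aC_{m-a}$ by (\ref{levi}). If $a\geq2$, changing two signs gives $\chi-w\chi=2\epsilon_1+2\epsilon_2$. This contradicts Lemma \ref{difference}, since $\epsilon_1+\epsilon_2$ is a root of $M$.

{\it Type $F_4$.} The group $M$ is one of $B_4$, $D_4$, $A_1C_3$, $A_2\tilde A_2$, $A_3\tilde A_1$, $A_1^2B_2$, $A_1^4$, where a tilde indicates short roots. By (\ref{level}), the square length of the component of $\chi$ is at most $\frac12$ on $A_1$, $\frac23$ on $A_2$, $\frac43$ on $\tilde A_2$, $\frac32$ on $C_3$ and $1$ on the other factors. So $(\chi,\chi)\leq2$, and $\chi$ is a root. It is short, say $\chi=\epsilon_1$. By (\ref{levi}), $M$ is the group $B_4$ with short roots $\pm\epsilon_i$. Two roots $\frac12(\pm\epsilon_1\pm\cdots\pm\epsilon_4)$ never differ by a non-zero multiple of $2\epsilon_1$. This contradicts Lemma \ref{difference}.

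{\it Type $G_2$.} The group $M$ is $A_2$ or $A_1\tilde A_1$, and (\ref{level}) again gives $(\chi,\chi)\leq2$. So $\chi$ is a short root. Suppose that $M=A_1\tilde A_1$. By (\ref{levi}), $\chi$ is a root of $\tilde A_1$, so $T_xE$ generates a module $S^2\Cbb^2$. The zero weight line of this module lies on a secant of the conic $M\cdot[T_xE]$. By Lemma \ref{plane}, it is tangent to a line $\ell$ through $x$ which meets $D$ at a point $z_0\in D^U$. Since $\tau$ is finite, $\ell$ is $T$-stable. So $T$ fixes it pointwise, and $z_0$ has weight~$0$. By (\ref{raise}) and the maximality of the length of $\chi$, all long root subgroups fix $z_0$. They generate $\SL_3$, which then fixes a point of $\Omega$ by Lemma \ref{arc}. This is impossible, since $\dim M=6$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{reduced}]
The case $G_2/A_2$ is Proposition \ref{g2}. In the other cases, recall that $r=n+1-h$, and that $V$ contains the simple $M$-module with highest weight $\chi$.

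For $B_3/D_3$ we have $\delta\geq4$, so $n\geq10$ and $r=n-2$. Moreover $b_6(X)\geq2$ by (\ref{gysin}). Hence $X=\Sbb_{10}$ by (F3).

For $C_2/C_1C_1$ we have $\delta\geq2$, so $n\geq6$ and $r=n-1$. Moreover $b_4(X)\geq2$. Hence $X=\Gr(2,5)$ by (F2), and $\delta=2$. The theorem is now proved whenever $h=2$.

Finally let $L/M=C_m/C_1C_{m-1}$ with $m\geq3$. Let $T_1\subset T$ be the maximal torus of the subgroup $\Sp_{2m-4}$ with indices $3,\ldots,m$, and let $X'$ be the component of $X^{T_1}$ through $x$. The torus $T_1$ acts trivially on $\Oc(D)|_{X'}$, so $X'$ is transverse to $D$. The variety $X'\cap\Omega$ is an orbit of the centralizer of $T_1$ in $G$. It is a bundle over $C_2/C_1C_1$ whose fiber is an affine space of dimension $\dim V^{T_1}\geq2$. So $(X',D\cap X')$ satisfies $(*)$ with $h=2$. As $\dim X'\geq6$ and $b_4(X')\geq2$, the cases already treated give $X'=\Gr(2,5)$. Thus $\dim V^{T_1}=2$.

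Every simple $\Sp_{2m-2}$-module has $0$ or $\epsilon_2$ as a weight. So every simple summand of $V$ meets $V^{T_1}$, and therefore $V=\Cbb^2$. We obtain
$$T_xX=\Cbb^2\otimes(\Cbb\oplus\Cbb^{2m-2}).$$
Let $\Kc$ be the family of $E$. The variety $\Kc_x$ has dimension $2m-1$, and its tangent space at $E$ is $\operatorname{Hom}(T_xE,T_E^+/T_xE)$. By Proposition \ref{standard}, the maximal torus of $\Sp_2$ has a fixed component of dimension $2m-2$ through $E$. The finite map $\tau$ sends this component into $\Pbb(v\otimes(\Cbb\oplus\Cbb^{2m-2}))$, where $v\in\Cbb^2$ is a highest weight vector, and hence onto it. Applying $\Sp_2$, we see that $\tau(\Kc_x)$ contains the Segre variety $\Pbb^1\times\Pbb^{2m-2}$. Both are irreducible of the same dimension, so they are equal. By (F4), $X=\Gr(2,2m+1)$.
\end{proof}

\end{document}
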